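# Short proofs of the regularity theorems for Birkhoff sums as distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grotta-Ragazzo and Smania proved that exponential decay of correlations makes the Birkhoff series $\sum_j R\circ f^j$ a distribution in $B^{0,-1}_{\infty,\infty}$. They obtained five further main theorems for toral automorphisms and piecewise expanding maps. We give short proofs of all six. The largest simplification concerns the deepest one, the central limit theorem for the modulus of continuity. We deduce it from the ordinary central limit theorem, without distortion estimates or a random change of time, and for $C^{1+BV}$ maps instead of $C^{2+\beta}$ maps.

## 1. Introduction

### Previous work

Theorems 1–6 below are the six main theorems of [GS, §2], numbered as there. I know of no other proofs in this generality.

A central limit theorem (CLT) for the modulus of continuity was proved by Gamkrelidze [Ga] for the Takagi function, and by de Lima and Smania [LS1] for expanding circle maps. Marmi and Smania [MS] recently proved a version for averages over cylinders of full-branch Markov maps. For general piecewise expanding maps, [GS] follows the method of [LS2] and refers to that paper for several steps.

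### What is new

* **Theorems 1 and 3** follow by choosing an exponent in one numerical inequality, Lemma A. The two bounds fed into it, one trivial and one exponential, are those of [GS]. We do not split the series, distinguish cases or choose special coordinates. We also prove Theorem 1 for measurable maps, as it is stated; the proof in [GS] is written for $C^\infty$ diffeomorphisms.
* **Theorem 2** keeps the Fourier approach of [GS]. One inequality replaces the adapted norm and invariant cones.
* **Theorem 4** follows by averaging once over the period. This removes the analysis of peripheral eigenfunctions and the generalised variation spaces.
* **Theorem 5** has a different proof. The argument of [GS] uses bounded distortion, families of good sets, three point-dependent times, a functional CLT and a random change of time. Ours uses two deterministic times and a localised Lasota–Yorke inequality, which we prove.
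* **Theorem 6** follows by truncating an ergodic average. It no longer depends on Theorem 5 or on Livšic regularity.

The original proofs of Theorems 1 and 2 were already short, so the gain is modest there and much larger for the other four. In Theorems 5 and 6 we weaken $C^{2+\beta}$ to $C^{1+BV}$. In Theorem 6 we also drop the Hölder assumption on the observable. We do not treat the supplementary results of [GS, §5], such as those on periodic orbits and Zygmund regularity.

No result of [GS] is used. Besides textbook analysis and probability, we use the Lasota–Yorke spectral theory and Gordin's CLT, both stated in §4.

Throughout, $S_n\phi=\sum_{0\le j<n}\phi\circ f^j$. The constant $C$ may change from line to line, and may depend on the map and the observable.

## 2. Exponential decay of correlations

**Lemma A.** *Let $0<\theta<1$, and suppose $|c_j|\le\min(a,b\theta^{|j|})$ for $j\in\mathbb Z$. Then*
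$$\sum_j|c_j|\le \frac{2\,a^{1-t}b^t}{(1-\theta)\,t}\qquad(0<t\le1).$$

*Proof.* We have $|c_j|\le a^{1-t}b^t\theta^{t|j|}$ and $1-\theta^t\ge t(1-\theta)$. ∎

Optimising an exponent to produce a logarithm is a classical device, familiar from Yano's extrapolation theorem.

Fix a smooth function $\zeta_0:\mathbb R^d\to[0,1]$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. For $\ell\ge1$ put $\zeta_\ell(\xi)=\zeta_0(2^{-\ell}\xi)-\zeta_0(2^{1-\ell}\xi)$. Let $K_\ell$ be the inverse Fourier transform of $\zeta_\ell$. By scaling,
$$\|K_\ell\|_{L^1}\le C,\qquad \|K_\ell\|_{C^s}\le C2^{(d+s)\ell}.\tag{1}$$

A tempered distribution $u$ belongs to $B^{0,-1}_{\infty,\infty}$ if $\|K_\ell*u\|_\infty=O(1+\ell)$. It belongs to $\Lambda^0$ if $\|K_\ell*u\|_\infty=O(1)$. On a $C^r$ manifold we require this of every localisation $\chi u:\varphi\mapsto u(\chi\varphi)$, where $\chi\in C^r$ is compactly supported in a chart. On the torus we use the periodic lift.

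**Theorem 1.** *Let $X$ be a compact $d$-dimensional $C^r$ manifold, $r\ge1$, with a smooth volume $\mu$. Let $f$ be a bimeasurable bijection preserving $\mu$, and let $R\in L^\infty(\mu)$. Put $c_j(\varphi)=\int (R\circ f^j)\varphi\,d\mu$. Suppose that, for some $0<s\le r$ and $0<\theta<1$,*
$$|c_j(\varphi)|\le C\theta^{|j|}\|\varphi\|_{C^s}\qquad(j\in\mathbb Z,\ \varphi\in C^r(X)).$$
*Then $u_\alpha=-\sum_{j\ge0}c_j$ and $u_\omega=\sum_{j<0}c_j$ belong to $B^{0,-1}_{\infty,\infty}$. Both solve $u\circ f-u=R$ weakly, that is,*
$$u(\varphi\circ f^{-1})-u(\varphi)=\int R\varphi\,d\mu .$$

Here $u(\varphi\circ f^{-1})$ is defined by the same series as $u(\varphi)$.

*Proof.* By hypothesis, both series converge to distributions. Invariance of $\mu$ gives $c_j(\varphi\circ f^{-1})=c_{j+1}(\varphi)$. So they also converge at $\varphi\circ f^{-1}$, and the equation follows by telescoping.

Next, $K_\ell*(\chi u)(x)=u(\varphi)$ with $\varphi=\chi\,K_\ell(x-\cdot)$. By (1), the boundedness of $R$ and the hypothesis,
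$$|c_j(\varphi)|\le C\min\big(1,\,2^{(d+s)\ell}\theta^{|j|}\big)$$
uniformly in $x$. Lemma A with $t=1/(1+\ell)$ gives $|u(\varphi)|\le C(1+\ell)$. ∎

## 3. Hyperbolic toral automorphisms

**Theorem 2.** *Let $f$ be a hyperbolic automorphism of $\mathbb T^d$, and let $R\in C^\beta(\mathbb T^d)$, $\beta>d/2$, have mean zero. Then $u_\alpha$ and $u_\omega$ are well-defined distributions in $\Lambda^0$, and they solve $u\circ f-u=R$ weakly.*

*Proof.* Let $B$ be the transpose of the matrix of $f$. Splitting $v\in\mathbb R^d$ into unstable and stable parts gives, for some $\theta<1$,
$$|v|\le C\theta^a|B^av|+C\theta^b|B^{-b}v|\qquad(a,b\ge0).$$
Choose $q$ with $8C\theta^q<1$. An orbit of $B$ cannot visit a shell $\{\varrho\le|v|\le4\varrho\}$, $\varrho>0$, at three times with gaps at least $q$, because the inequality would fail at the middle visit. So it visits the shell at most $2q$ times.

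By Bernstein's theorem, $\hat R\in\ell^1(\mathbb Z^d)$. We have
$$R\circ f^j(x)=\sum_{k\ne0}\hat R(k)\,e^{2\pi i\,B^jk\cdot x}.$$
For $k\ne0$ the map $j\mapsto B^jk$ is injective, so $\sum_j|c_j(\varphi)|\le\|\hat R\|_{\ell^1}\|\hat\varphi\|_{\ell^1}$. Thus both series define distributions, and they telescope as before. Finally,
$$\|K_\ell*u\|_\infty\le\sum_{k\ne0}|\hat R(k)|\sum_j|\zeta_\ell(2\pi B^jk)|\le2q\|\hat R\|_{\ell^1}.$$
Indeed, $\zeta_\ell$ is supported in a shell if $\ell\ge1$, and all terms vanish if $\ell=0$. ∎

## 4. Piecewise expanding maps

Let $m$ be Lebesgue measure on $I=[0,1]$; unlabelled $L^q$ norms refer to $m$. From now on, $f:I\to I$ is *piecewise $C^{1+BV}$ expanding*. This means that $I$ is divided, up to endpoints, into a finite family $\mathcal P$ of open intervals, on each of which $f$ is monotone and absolutely continuous, $f'$ has bounded variation, and $|f'|\ge1/\tau>1$.

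Extend functions by zero outside $I$, and norm $BV$ by the total variation $V(g)=|Dg|(\mathbb R)$. Then
$$\|g\|_1\le\|g\|_\infty\le\tfrac12V(g),\qquad V(g_1g_2)\le V(g_1)V(g_2),\qquad V(g1_K)\le V(g)$$
for every interval $K$. The transfer operator $Lg(y)=\sum_{fx=y}g(x)/|f'(x)|$ satisfies $\int\phi\,Lg\,dm=\int(\phi\circ f)g\,dm$.

### Classical inputs

For (F1) and (F2), which are also the starting point of [GS], see [LY, HK, Ry, BG].

**(F1)** There is $\theta\in(0,1)$ such that $V(L^ng)\le C\theta^nV(g)+C\|g\|_1$.

**(F2)** There are finitely many ergodic absolutely continuous invariant probabilities $\mu_i=\rho_im$, and $\rho_i\in BV$. Their basins $A_i$ have positive measure and partition $I$ modulo null sets. On $BV$, the operator $L$ is quasi-compact with spectral radius $1$. Its eigenvalues of modulus $1$ are semisimple $p$-th roots of unity, for some $p\ge1$. The eigenprojection at $1$ is
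$$\Pi g=\sum_i\Big(\int_{A_i}g\,dm\Big)\rho_i.$$

**(F3)** (Gordin [Go].) Let $\mu$ be an ergodic invariant probability and $\mathcal B$ the Borel $\sigma$-algebra. Suppose $v$ is real and bounded, and $\sum_n\|E_\mu(v\mid f^{-n}\mathcal B)\|_{L^2(\mu)}<\infty$. Then $S_nv/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$, where $\sigma^2=\lim_n\frac1n\int(S_nv)^2d\mu\ge0$.

### Averaging over the period

The operator $M=\frac1p\sum_{j<p}L^j$ kills the peripheral eigenspaces other than that of $1$. Hence, after increasing $\theta<1$,
$$Q_n:=L^nM-\Pi\quad\text{satisfies}\quad V(Q_ng)\le C\theta^nV(g).\tag{2}$$

Call $\phi\in L^\infty$ *centred* if $\int\phi\,d\mu_i=0$ for all $i$. This is the condition $\int\phi\,\Pi g\,dm=0$, $g\in BV$, of [GS]. Call $\phi$ *regular* if it is in $BV$ or is piecewise Hölder with finitely many pieces.

Put $\phi^*=S_p\phi/p$. It inherits each of these properties from $\phi$. By telescoping,
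$$\sup_n\|(S_n\phi^*)\circ f^j-S_n\phi\|_\infty<\infty\qquad(0\le j<p).\tag{3}$$

**Lemma B.** *Let $\phi$ be centred. After increasing $\theta<1$, we have*

(a) $\;\big|\int(\phi^*\circ f^n)\,g\,dm\big|\le C\theta^nV(g)$.

*If $\phi$ is also regular, then*

(b) $\;\big|\int(\phi^*\circ f^n)\,\overline{\phi^*}\,g\,dm\big|\le C\theta^nV(g)$,

(c) $\;\big|\int(g\circ f^n)\,\phi^*\,d\mu_i\big|\le C\theta^n\|g\|_\infty$ *for all bounded $g$.*

*Proof.* Since $\phi$ is centred, the integral in (a) equals $\int\phi\,Q_ng\,dm$. So (2) gives (a).

We claim that $\|Q_n(vg)\|_1\le C\theta^nV(g)$ for each regular $v$, with a larger $\theta<1$. For $v\in BV$ this follows from (2). A piecewise $\beta$-Hölder $v$ is uniformly within $Ck^{-\beta}$ of a step function of variation at most $Ck$. Since $Q_n$ has norm at most $2$ on $L^1$,
$$\|Q_n(vg)\|_1\le C(k^{-\beta}+k\theta^n)V(g).$$
Taking $k=\lceil\theta^{-n/2}\rceil$ proves the claim.

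The integral in (b) is $\int\phi\,Q_n(\overline{\phi^*}g)\,dm$. For (c), invariance of $\mu_i$ and $\Pi(\phi\rho_i)=0$ give
$$\int(g\circ f^{n+p-1})\phi^*\,d\mu_i=\int g\,Q_n(\phi\rho_i)\,dm.$$
The claim applies to both. ∎

For centred $\phi$, define the Birkhoff distribution $u$ and its primitive $\psi$ by
$$u(g)=\lim_{k\to\infty}\int g\,S_{kp}\phi\,dm=p\sum_{k\ge0}\int(\phi^*\circ f^{kp})\,g\,dm,\qquad \psi(x)=u(1_{[0,x]}).$$
By Lemma B(a) the series converges for $g\in BV$, and
$$|u(g)|\le CV(g),\qquad u(g)=\int g\,S_n\phi\,dm+u(L^ng)\quad\text{if }p\mid n.\tag{4}$$

## 5. Log-Lipschitz continuity and the variance

**Theorem 3.** *If $\phi\in L^\infty$ is centred, then $|u(g)|\le C\|g\|_1\log\big(eV(g)/\|g\|_1\big)$ for all nonzero $g\in BV$. In particular,*
$$|\psi(y)-\psi(x)|\le C|y-x|\log\frac{2e}{|y-x|}.$$

*Proof.* The $k$-th term of $u(g)$ has modulus at most $C\min(\|g\|_1,\theta^kV(g))$. Apply Lemma A with $1/t=\log(eV(g)/\|g\|_1)$. Then take $g=1_{[x,y]}$. ∎

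**Theorem 4.** *Let $\phi$ be centred and regular. For $\mu=m$ and for each $\mu=\mu_i$ there is a finite $\sigma_\mu\ge0$ such that*
$$\|S_n\phi\|_{L^2(\mu)}=\sigma_\mu\sqrt n+O(1).$$
*Moreover $\sigma_m^2=\sum_im(A_i)\sigma_{\mu_i}^2$. If $\sigma_m=0$, then $\psi$ is absolutely continuous and $\psi'\in L^2(m)$.*

*Proof.* Let $d_n(g)$ be the integral in Lemma B(b). Suppose $g,\rho\in BV$ are nonnegative and $V(L^jg-\rho)\le C\theta^j$. Then
$$\int(\phi^*\circ f^{j+k})\,\overline{\phi^*\circ f^j}\;g\,dm=d_k(L^jg)=d_k(\rho)+O(\theta^{j+k}),$$
and $d_k(\rho)=O(\theta^k)$. Expanding the square gives
$$\int|S_n\phi^*|^2g\,dm=n\,s(\rho)+O(1),\qquad s(\rho)=d_0(\rho)+2\operatorname{Re}\sum_{k\ge1}d_k(\rho).\tag{5}$$

Take $g=\rho=\rho_i$. By (3), we obtain the assertion for $\mu_i$, with $\sigma_{\mu_i}^2=s(\rho_i)$.

By (2), we may also take $g=M1$ and $\rho=\Pi1=\sum_im(A_i)\rho_i$. The left side of (5) is then $\frac1p\sum_{j<p}\|(S_n\phi^*)\circ f^j\|_2^2$. By (3), its square root is $\|S_n\phi\|_2+O(1)$. This gives the assertion for $m$, with $\sigma_m^2=s(\Pi1)=\sum_im(A_i)s(\rho_i)$.

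If $\sigma_m=0$, then $S_{kp}\phi$ is bounded in $L^2(m)$, so a subsequence has a weak limit $v\in L^2(m)$. Then $\psi(x)=\int_0^xv\,dm$. ∎

We record the ordinary CLT for real, centred, regular $\phi$. Choose $g$ in Lemma B(c) so that $g\circ f^n=E_{\mu_i}(\phi^*\mid f^{-n}\mathcal B)$ and $\|g\|_\infty\le\|\phi\|_\infty$. This shows that the conditional expectation has squared $L^2(\mu_i)$ norm $O(\theta^n)$. By (F3) and (3),
$$S_n\phi/\sqrt n\ \Rightarrow\ \mathcal N(0,\sigma_{\mu_i}^2)\quad\text{under }\mu_i.\tag{6}$$

## 6. The central limit theorem for the modulus of continuity

**Theorem 5.** *Let $\phi$ be real, centred and piecewise Hölder. Let $\mu=\rho m$ be one of the $\mu_i$, and put $\lambda=\int\log|f'|\,d\mu$. As $h\to0$,*
$$\frac{\psi(x+h)-\psi(x)}{h\sqrt{\log(1/|h|)}}\ \Rightarrow\ \mathcal N(0,\sigma_\mu^2/\lambda)\quad\text{under }\mu.$$
*If $\sigma_\mu>0$, then $\psi$ is not Lipschitz on any set of positive $\mu$-measure. Nor does it have bounded variation on any interval of positive $\mu$-measure.*

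This is the statement of [GS] with two misprints corrected: the Gaussian normalisation, and the logarithm in $\lambda$, which does appear in their proof. They phrase the last assertions using the support of $\mu$. That support is a finite union of intervals on which $\mu$ and $m$ are equivalent [BG, Ch. 8], so their formulation follows.

Let $\mathcal P_n=\bigvee_{j<n}f^{-j}\mathcal P$ and $w_n=1/|(f^n)'|$. Write $[x,y]$ for the interval between $x$ and $y$, in either order. The uniform mass bound in the next lemma goes back to Rychlik [Ry].

**Lemma C.** *The positive measures $\eta_n=\sum_{J\in\mathcal P_n}|D(w_n1_J)|$ have uniformly bounded mass. For $x,y\in I$ outside a countable set:*

(i) $\;V(L^n1_{[x,y]})\le w_n(x)+w_n(y)+\eta_n[x,y]$;

(ii) *if $w_n(x)>\eta_n[x,y]$, then $x$ and $y$ lie in the same element of $\mathcal P_n$.*

*Proof.* If $K$ is a subinterval of an element of $\mathcal P_n$, then $L^n1_K$ is a monotone reparametrisation of $w_n1_K$. Hence
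$$V(L^n1_K)=V(w_n1_K).\tag{7}$$
In particular, $\eta_n(\mathbb R)=\sum_{J\in\mathcal P_n}V(L^n1_J)<\infty$.

For every open interval $K$ and $g\in BV$,
$$V(g1_K)\le|Dg|(K)+2\|g1_K\|_\infty\le3|Dg|(K)+\frac2{|K|}\int_K|g|\,dm.$$
So by (F1) we can fix $k$ such that
$$\sum_{K\in\mathcal P_k}V\big(L^k(g1_K)\big)\le\tfrac12V(g)+C\|g\|_1.$$
Take $g=L^n1_J$ and sum over $J\in\mathcal P_n$. Since $L^k(1_KL^n1_J)=L^{n+k}1_{J\cap f^{-n}K}$, we get $\eta_{n+k}(\mathbb R)\le\frac12\eta_n(\mathbb R)+C$. The masses are therefore bounded.

Now let $x,y$ be continuity points of all the functions $w_n1_J$. By (7),
$$V(L^n1_{J\cap[x,y]})\le (w_n1_J)(x)+(w_n1_J)(y)+|D(w_n1_J)|[x,y].$$
Summing over $J$ gives (i). If $x\in J$ and $y\notin J$, then $w_n1_J$ drops from $w_n(x)$ to $0$ within $[x,y]$. So $w_n(x)\le\eta_n[x,y]$, which proves (ii). ∎

*Proof of Theorem 5.* Refine $\mathcal P$ so that $\phi$ is $\beta$-Hölder on each element. Probabilities refer to $\mu$, and $\mu\le Cm$. We ignore the event $x+h\notin I$, which has probability $O(|h|)$. Put
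$$N=\frac{\log(1/|h|)}\lambda,\qquad \mathcal Av(x)=\frac1h\int_x^{x+h}v\,dm,\qquad Z_n(x)=\frac{\eta_n[x,x+h]}{|h|}.$$
By Fubini and Lemma C, $\int Z_n\,d\mu\le C$. Hence the variables $Z_n$ are bounded in probability, uniformly in $n$ and $h$.

Let $a$ and $b$ be the multiples of $p$ nearest to $(1-\varepsilon)N$ and $(1+\varepsilon)N$. We have $|h|=e^{-\lambda N}$, and Birkhoff's theorem gives $w_n=e^{-\lambda n+o(n)}$ almost surely. So for each fixed $\varepsilon\in(0,1)$,
$$w_a/|h|\to\infty,\qquad w_b/|h|\to0\qquad\text{in probability as }h\to0.\tag{8}$$
By a diagonal argument, we can let $\varepsilon=\varepsilon(h)\to0$ so slowly that (8) still holds. Then $a$ and $b$ do not depend on $x$, and $a\sim b\sim N$. By (4),
$$\frac{\psi(x+h)-\psi(x)}h-S_a\phi(x)=\underbrace{(\mathcal AS_a\phi-S_a\phi)(x)}_{\text{head}}+\underbrace{\mathcal A(S_b\phi-S_a\phi)(x)}_{\text{middle}}+\underbrace{\frac{u(L^b1_{[x,x+h]})}{|h|}}_{\text{tail}}.$$

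*Head.* By (8), $w_a/|h|>Z_a$ with probability tending to $1$. On this event, Lemma C(ii) puts $[x,x+h]$ inside one element of $\mathcal P_a$. Its image under $f^j$, $j<a$, then lies in one element of $\mathcal P$ and has length at most $\tau^{a-j}$. So the head has modulus at most $C\sum_{j<a}\tau^{\beta(a-j)}\le C$.

*Middle.* The averaging operator $\mathcal A$ is a contraction of $L^2(\mathbb R)$, and $L^a1\le C$ by (F1). By Theorem 4, the squared $L^2(m)$ norm of the middle term is at most
$$\int|S_{b-a}\phi|^2\,L^a1\,dm\le C(b-a)=o(N).$$

*Tail.* By (4) and Lemma C(i), the tail has modulus at most
$$C\Big(\frac{w_b(x)}{|h|}+\frac{w_b(x+h)}{|h|}+Z_b(x)\Big).$$
The first term tends to $0$ in probability by (8). So does the second, because translation by $h$ changes the probability of any set by at most $|h|V(\rho)$. Hence the tail is bounded in probability.

All three terms are thus $o(\sqrt N)$ in probability. Since $a\sim N$, the limit law follows from (6).

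Finally, let $\mu(E)>0$. Suppose that $\psi|_E$ is Lipschitz, or that $E$ is an interval on which $\psi$ has bounded variation. In the first case, $x+h\in E$ for all $x\in E$ outside a set of measure $o(1)$. In the second case, $\psi$ is differentiable almost everywhere on $E$. Either way, the normalised difference quotient tends to $0$ in measure on $E$. The limit law then has an atom at $0$, so $\sigma_\mu=0$. ∎

## 7. Invariant distributions that are not measures

Let $\nu=\sum_im(A_i)\mu_i$. The functional $\sum_im(A_i)\sigma_{\mu_i}(g,\bar\phi)$ of [GS, §5.6], also written there as $\sigma_m(g,\bar\phi)$, is
$$\Theta_\phi(g)=\lim_{n\to\infty}\frac1n\int S_ng\;S_n\phi\,d\nu.$$
For centred $g$ and $\phi$ in $BV$, Theorem 4 and polarisation show that $\nu$ can be replaced by $m$.

**Theorem 6.** *Let $\phi\in BV$ be centred. Then $\Theta_\phi$ is a well-defined $f$-invariant element of $BV^*$. If it agrees on $BV\cap C(I)$ with a finite signed or complex measure, then $\sigma_m=0$ and $\Theta_\phi=0$.*

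*Proof.* Write $\Theta=\Theta_\phi$.

*Existence.* Put $\tilde g=\sum_i(\int g\,d\mu_i)1_{A_i}$. Since $\phi$ is centred,
$$\frac1n\int S_ng\,S_n\phi\,d\nu=\int\Big(\frac{S_ng}n-\tilde g\Big)S_n\phi\,d\nu.\tag{9}$$
By the mean ergodic theorem, $S_ng/n-\tilde g\to0$ in $L^2(\nu)$. So by (3), replacing $\phi$ by $\phi^*$ changes (9) by $o(1)$. After this replacement, the left side is $\sum_{|k|<n}(1-|k|/n)e_k$, where
$$e_k=\int g\,(\phi^*\circ f^k)\,d\nu,\qquad e_{-k}=\int(g\circ f^k)\,\phi^*\,d\nu\qquad(k\ge0).$$
Lemma B(a),(c) and the boundedness of $\phi^*$ give $|e_k|\le C\min(\|g\|_{L^1(\nu)},\theta^{|k|}V(g))$. Hence $\Theta(g)=\sum_ke_k$ exists, and by Lemma A,
$$|\Theta(g)|\le Ct^{-1}\|g\|_{L^1(\nu)}^{1-t}V(g)^t\qquad(0<t\le1).\tag{10}$$
Taking $t=1$ shows that $\Theta\in BV^*$.

*Invariance.* Summing over branches gives $V(g\circ f)\le(\#\mathcal P)V(g)$. The difference $S_n(g\circ f)-S_ng$ is uniformly bounded, and $\|S_n\phi\|_{L^1(\nu)}=o(n)$. Hence $\Theta(g\circ f)=\Theta(g)$.

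*The case of a measure.* Suppose that $|\Theta(g)|\le H\|g\|_\infty$ on $BV\cap C(I)$. Mollifying and restricting to $I$ increases neither $V(g)$ nor $\|g\|_\infty$. So (10) with $t=1/2$ extends the bound to all of $BV$. We will use it only for real $g$. By taking real and imaginary parts, we may therefore assume that $\phi$ is real.

Let $X_n=S_n\phi/n$. By invariance and Theorem 4, $\Theta(X_n)=\Theta(\phi)=\sigma_m^2$. Fix $\varepsilon>0$ and let
$$r_n=X_n-\max(-\varepsilon,\min(X_n,\varepsilon)).$$
Then $\sigma_m^2\le H\varepsilon+|\Theta(r_n)|$ and $V(r_n)\le V(X_n)\le C^n$.

Under each $\mu_i$, the nonnegative variables $nX_n^2$ converge in law by (6). By Theorem 4, their means converge to the mean of the limit. They are therefore uniformly integrable [Bi, Theorem 3.6], and
$$n\|r_n\|_{L^1(\nu)}\le\frac1\varepsilon\int_{\{nX_n^2>n\varepsilon^2\}}nX_n^2\,d\nu\longrightarrow0.$$
Now (10) with $t=1/n$ gives
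$$|\Theta(r_n)|\le Cn^{1/n}\big(n\|r_n\|_{L^1(\nu)}\big)^{1-1/n}\longrightarrow0.$$
Thus $\sigma_m^2\le H\varepsilon$ for every $\varepsilon>0$, so $\sigma_m=0$. By Theorem 4, $S_n\phi$ is then bounded in $L^2(\nu)$, and (9) gives $\Theta=0$. ∎
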